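\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,geometry,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hGa}{\widehat{\Gamma}}
\newcommand{\hs}{\hat{\varsigma}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
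\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Superrigidity for quasi-compact representations]{Superrigidity for quasi-compact representations\\ of higher rank lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Margulis' superrigidity theorem to representations of higher rank lattices by bounded operators on Banach spaces. An irreducible representation whose norm grows at a larger exponential rate than its essential norm is Naimark equivalent to an irreducible admissible representation of a central extension of the ambient group, twisted by a finite dimensional unitary representation of the lattice. Infinite dimensional representations do occur. We also give versions for reducible representations and for cocycles. The main step shows that Furstenberg maps for a representation and for its dual already imply superrigidity.
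\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The finite dimensional representations of a higher rank lattice are governed by those of the ambient group. This was discovered by G.~Margulis in the 1970s. To state his result we fix the following setting for the whole paper. The group $G=\prod G_i$ is a finite product, where $G_i$ is the group of rational points of a connected, simply connected, absolutely almost simple and isotropic algebraic group over a local field of characteristic zero. The sum of the ranks of the $G_i$ is at least $2$. The lattice $\Gamma<G$, uniform or not, is irreducible: each $G_i$ is ergodic on $G/\Gamma$.

\begin{theo}[Margulis \cite{Ma}]\label{margulis}
Every irreducible finite dimensional complex representation of $\Gamma$ is isomorphic to $\tau\otimes\pi|_\Gamma$, where $\tau$ is a unitary representation of $\Gamma$ and $\pi$ is a continuous representation of $G$.
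\end{theo}

M.~Gromov \cite[6.A]{Gr} and B.~Duchesne \cite{D1} asked for an analogue in infinite dimension. Duchesne considers three possible targets: the space $\GL(\cH)/\mathrm{O}(\cH)$ of a Hilbert space $\cH$, its Hilbert--Schmidt version, and the symmetric spaces $X_p(\K)$ of finite rank. He sets the first one aside because it is not CAT(0). For the third one he constructs Furstenberg maps, as a step toward superrigidity.

This paper deals with the first target, and more generally with the group $\GL(V)$ of all invertible bounded operators of a Banach space. Three facts limit what one can expect.
\begin{enumerate}[(i)]
\item The group $\Gamma$ is not of type I, so its unitary representations cannot be classified.
\item Exponential growth alone is not a useful hypothesis. Every infinite finitely generated group has many exponentially growing representations on weighted $\ell^2$ spaces.
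\item The group $G$ has infinite dimensional non-unitary irreducible representations, and the conclusion must allow them.
\end{enumerate}
We show that, along generic geodesics, all growth in excess of the growth modulo compact operators comes from representations of $G$.

\subsection{Quasi-compact representations}
Banach spaces are complex and separable. A representation is \emph{irreducible} if it has no non-trivial closed invariant subspace. The \emph{essential norm} $\|T\|_e$ of an operator is the infimum of the $\delta>0$ such that the image of the unit ball is covered by finitely many balls of radius $\delta$.

Let $A$ be a maximal split torus of $G$, let $L$ be its centralizer, and let $P=LN$ and $P^-=LN^-$ be opposite minimal parabolic subgroups. Let $A^+$ be the set of $a\in A$ such that $|\alpha(a)|\geq1$ for all positive roots $\alpha$, with at least one strict inequality. Choose a Borel section $\varsigma\colon G/\Gamma\to G$ such that, for each $g\in G$, the word length of
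\[r(g,\omega)=\varsigma(g\omega)^{-1}g\,\varsigma(\omega)\in\Gamma\]
is integrable in $\omega$. For non-uniform lattices this is possible by \cite{LMR} and \cite[\S2]{Sh}. Given $\rho\colon\Gamma\to\GL(V)$ and $a\in A^+$, Kingman's theorem shows that the limits
\[\lambda_\rho(a)=\lim_{n\to\infty}\frac1n\log\|\rho(r(a^n,\omega))\|,\qquad
\kappa_\rho(a)=\lim_{n\to\infty}\frac1n\log\|\rho(r(a^n,\omega))\|_e\]
exist and are constant almost everywhere. We call $\rho$ \emph{quasi-compact} if $\kappa_\rho(a)<\lambda_\rho(a)$ for at least one $a\in A^+$. This is the usual hypothesis of the multiplicative ergodic theorem in infinite dimension.

\begin{df}
A representation $\rho\colon\Gamma\to\GL(V)$ is \emph{standard} if there are
\begin{itemize}
\item a locally compact central extension $\hG$ of $G$ by the circle $\T$,
\item a continuous irreducible admissible representation $\pi$ of $\hG$ on a Hilbert space $J$, not necessarily unitary,
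\item a finite dimensional unitary representation $(\tau,V_\tau)$ of the preimage $\hGa$ of $\Gamma$,
\end{itemize}
such that $\tau\otimes\pi|_{\hGa}$ factors through $\Gamma$ and is \emph{Naimark equivalent} to $\rho$. This means that there is a closed injective intertwining operator from a dense invariant subspace of $V$ onto a dense subspace of $V_\tau\otimes J$.
\end{df}

Naimark equivalence is the customary notion for non-unitary representations, because a representation of $G$ already has many Banach completions. We do not claim that $\hG$ acts boundedly on $V$ itself. Our main result is the following.

\begin{theo}\label{main}
Every irreducible quasi-compact representation of $\Gamma$ on a Banach space is standard.
\end{theo}

In finite dimension $\kappa_\rho=-\infty$ and Naimark equivalence is isomorphism, so this is Theorem \ref{margulis} up to the central extension. Infinite dimensional examples are given in section \ref{example}. The representation $\pi$ is explicit: it is the Langlands constituent of a principal series. We prove in addition that the whole of $V$ embeds continuously and equivariantly in the corresponding measurable principal series, twisted by $\tau$ (Proposition \ref{subq}).

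A Banach representation need not have any irreducible subquotient. The next statement makes no assumption on $\rho$.

\begin{theo}\label{filtration}
Let $\rho$ be a representation of $\Gamma$ on a Banach space $V$, let $a\in A^+$ and let $t>\kappa_\rho(a)$. There is a finite chain $0=V_0\subset\dots\subset V_k=V$ of closed invariant subspaces such that each $V_j/V_{j-1}$ is standard or satisfies $\lambda(a)\leq t$.
\end{theo}

The following result applies, for instance, when each $\rho(\gamma)$ is the sum of an isometry and a compact operator.

\begin{theo}\label{finite}
Suppose that every $G_i$ has rank at least $2$ and that $\kappa_\rho\leq0$ on $A^+$. Then the standard quotients in Theorem \ref{filtration} can be taken finite dimensional. In particular, if $\rho$ is irreducible and $\lambda_\rho(a)>0$ for some $a$, then $\dim V<\infty$.
\end{theo}

In section \ref{pontryagin} we spell out what the method gives for the spaces $X_p(\K)$.

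\subsection{Furstenberg maps}
Quasi-compactness serves to produce two boundary maps, and the argument that follows works for cocycles. Let $(\Omega,\mu)$ be a standard probability space with a measure preserving action of $G$ for which every $G_i$ is ergodic. A \emph{cocycle} is a strongly measurable map $c\colon G\times\Omega\to\GL(V)$ such that, for all $g,h$, we have $c(gh,\omega)=c(g,h\omega)c(h,\omega)$ almost everywhere. It acts on $V^*$ by its inverse transpose. A field of subspaces of $V$ (respectively $V^*$) is \emph{finite} if it is spanned by finitely many measurable (respectively weak-$*$ measurable) maps on $\Omega$.

\begin{df}
A \emph{Furstenberg pair} for $c$ consists of a $P$-invariant finite field $E_\omega\subset V$ and a $P^-$-invariant finite field $F_\omega\subset V^*$ such that, on a set of positive measure, $F_\omega$ does not annihilate $E_\omega$.
\end{df}

Suppose $\Omega=G/\Gamma$ and $c=\rho\circ r$. Let $\varphi$ and $\psi$ be measurable $\Gamma$-maps from $G/P$ and $G/P^-$ to the finite dimensional subspaces of $V$ and $V^*$, whose values are not almost surely orthogonal. Then $E_\omega=\varphi(\varsigma(\omega)^{-1}P)$ and $F_\omega=\psi(\varsigma(\omega)^{-1}P^-)$ form a Furstenberg pair.

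\begin{df}
A \emph{model} $(\hG,\sigma)$ consists of the following data.
\begin{enumerate}[(i)]
\item A locally compact central extension $\hG$ of $G$ by $\C^\times$ or $\T$, with continuous homomorphic lifts of $N$ and $N^-$ that are normalized by the preimage $\hL$ of $L$. We identify $N$ and $N^-$ with these lifts.
\item A continuous irreducible representation $\sigma$ of $\hL$ on a finite dimensional space $V_\sigma\neq0$, such that $\sigma(z)=z^{-1}$ on the kernel of $\hG\to G$ and such that
\[K(n^-ln)=\sigma(l)\qquad(n^-\in N^-,\ l\in\hL,\ n\in N)\]
extends to a continuous function $K\colon\hG\to\End(V_\sigma)$.
\end{enumerate}
\end{df}

For $\SL_n(\R)$, a typical $K$ is $\prod_j|\Delta_j(g)|^{s_j}$, where the $\Delta_j$ are the leading principal minors and $\mathrm{Re}\,s_j>0$.

Let $W$ be a finite dimensional complex vector space. We call a real algebraic subgroup of $\GL(W)$ \emph{tame} if it contains the scalars and preserves a scalar product on its Lie algebra. Such a group has finitely many components, and its identity component is the product of a compact group and a vector group.

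\begin{theo}\label{cocycle}
Let $c\colon G\times\Omega\to\GL(V)$ be a cocycle with a Furstenberg pair $(E,F)$. Then there are a model $(\hG,\sigma)$, a cocycle $\tau$ from $\hG\times\Omega$ to a tame subgroup of some $\GL(V_\tau)$, where $V_\tau\neq0$ and $\tau(z,\omega)=z$ for $z\in\C^\times$, and strongly measurable families of bounded operators
\[e(\omega)\colon V_\tau\otimes V_\sigma\to E_\omega\subset V,\qquad f(\omega)\colon V\to V_\tau\otimes V_\sigma\]
such that, for every $g\in\hG$ and almost every $\omega$,
\begin{equation}\label{formula}
f(g\omega)\,c(g,\omega)\,e(\omega)=\tau(g,\omega)\otimes K(g).
\end{equation}
\end{theo}

Every integrable quasi-compact cocycle has a Furstenberg pair (Lemma \ref{natural}). So this is an infinite dimensional form of Zimmer's cocycle superrigidity \cite{Zi}.

\subsection{Earlier work and method}
The closest earlier result is Duchesne's theorem \cite{D2}, proved with harmonic maps. It gives superrigidity for uniform lattices of Lie groups acting on non-positively curved Hilbert manifolds of finite telescopic dimension. Other infinite dimensional CAT(0) targets are treated in \cite{FH} and, for lattices in products, in \cite{Mo}. Rigidity results on Banach spaces such as \cite{BFGM,Laf,BBBS} are mainly about fixed points and cohomology, for representations that are isometric or of small growth. Here we assume no curvature condition and no bound on the growth, and nothing about $V$ beyond separability.

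The use of Oseledets spaces as boundary maps and the use of centralizers of singular elements are due to Margulis. His proof then shows that the boundary map is rational. This fails here, as the functions $|\Delta_j|^{s_j}$ show. We observe instead that a Furstenberg pair gives one vector bundle of finite rank on which both $P$ and $P^-$ act. We prove that the actions of the root groups generate a central extension of $G$, and the pairing between $E$ and $F$ then recovers the representation.

Recognizing a central extension from relations between root groups goes back to Steinberg \cite{St}. Damjanovi\'c and Katok \cite{DK} brought this idea to the rigidity of H\"older cocycles. Lemma \ref{mautner} is a form of Mautner's lemma, close to Ledrappier's invariance principle \cite{Le}. Lemma \ref{langlands} adapts an argument of Langlands \cite{Lan}.

\part{Cocycles}

\section{Measurable bundles}

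\subsection{Root groups}
We refer to \cite{BT} and \cite[Chapter I]{Ma} for the following facts. Let $\Sigma$ be the set of indivisible roots of $A$. For $\beta\in\Sigma$ let $U_\beta$ be the root group, which includes the group of $2\beta$ when this is a root. The $U_\beta$ generate $G$.

Let $\alpha$ be a simple root. Let $N_\alpha$ be generated by the $U_\beta$ with $\beta>0$ and $\beta\neq\alpha$, and define $N_\alpha^-\subset N^-$ likewise. The Levi subgroup $L_\alpha=\langle L,U_\alpha,U_{-\alpha}\rangle$ normalizes both groups. It contains an element $w_\alpha$ that normalizes $A$ and induces the reflection in $\alpha$, and
\begin{equation}\label{bruhat}
N_\alpha\rtimes L_\alpha=P\cup Pw_\alpha U_\alpha.
\end{equation}
The normalizer of $A$ meets $N$ trivially.

We say that $b$ \emph{contracts} $u$ if $b^nub^{-n}\to1$ as $n\to+\infty$. The kernel $A_\alpha\subset A$ of $\alpha$ centralizes $L_\alpha$. It is not compact, because $G$ has rank at least $2$. For every $\beta\neq\pm\alpha$ in $\Sigma$, some element of $A_\alpha$ contracts $U_\beta$. By the Howe--Moore theorem \cite{HM}, every subgroup of $G$ that is not relatively compact is ergodic on $\Omega$.

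\subsection{Lifts}
We write $L^0(\Omega,Y)$ for the space of classes of measurable maps $\Omega\to Y$, with the topology of convergence in measure. Let $W$ be a finite dimensional complex vector space. Let $\cG(W)$ be the Polish group of bundle automorphisms
\[(g,z)\colon(\omega,x)\mapsto(g\omega,z(\omega)x),\qquad g\in G,\quad z\in L^0(\Omega,\GL(W)).\]
For a closed subgroup $H<\GL(W)$, let $\cG_H$ be the subgroup where $z$ takes values in $H$. If $H$ acts on $Y$, then $\cG_H$ acts on $L^0(\Omega,Y)$ by $((g,z)y)(g\omega)=z(\omega)y(\omega)$.

A \emph{lift} of a closed subgroup $Q<G$ is a continuous homomorphism $\theta\colon Q\to\cG(W)$ of the form $\theta(q)=(q,\theta(q,\cdot))$. Measurable homomorphisms from $Q$ to a Polish group are continuous, so lifts are the same as measurable cocycles. A lift is \emph{irreducible} if it preserves no measurable subbundle other than $0$ and $\Omega\times W$. A \emph{change of frame} is a conjugation by an element of $L^0(\Omega,\GL(W))$.

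\begin{lem}\label{indep}
Let $\cB<\cG(W)$ have ergodic image in $G$. Linearly independent elements of $L^0(\Omega,\End W)$ that commute with $\cB$ are linearly independent at almost every point. In particular the commutant of $\cB$ is finite dimensional.
\end{lem}
\begin{proof}
The pointwise rank of a finite family in the commutant is invariant, hence constant. Take a maximal pointwise independent family. The coordinates of any other element of the commutant in this family are invariant functions, hence constants.
\end{proof}

\begin{lem}\label{tame}
After a change of frame, an irreducible lift of $P$ or of $P^-$ takes values in $\cG_H$ for a tame group $H$.
\end{lem}
\begin{proof}
These groups are amenable and ergodic on $\Omega$. By Zimmer's theorem \cite[\S9.2]{Zi}, the cocycle is cohomologous to one with values in an amenable real algebraic group $H$. We may assume that $H$ contains the scalars. It acts irreducibly on $W$. The vectors fixed by its unipotent radical form a non-zero invariant complex subspace, so this radical is trivial. Thus the Lie algebra of $H$ is the sum of its center and a semisimple algebra, which is compact by amenability. As $H$ has finitely many components, $\mathrm{Ad}(H)$ is compact.
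\end{proof}

\begin{lem}\label{mautner}
Let $H$ be tame and suppose that $b\in\cG_H$ contracts $u\in\cG_H$.
\begin{enumerate}[(i)]
\item If $u$ projects to $1\in G$, then $u=1$.
\item Suppose that the image of $b$ in $G$ is ergodic, and let $H$ act algebraically on a real algebraic variety $Y$. Then every $y\in L^0(\Omega,Y)$ fixed by $b$ is fixed by $u$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $H$ has a bi-invariant Riemannian metric, hence a bounded bi-invariant distance $d$ defining its topology. The quantity $\int d(z(\omega),1)\,d\mu$ is invariant under conjugation of $z\in L^0(\Omega,H)$ by $\cG_H$. This gives (i).

The $H$-orbits in $Y$ are locally closed \cite[\S3.1]{Zi}. By ergodicity, $y$ takes its values in a single orbit $H/H_1$. The distance $d$ induces an $H$-invariant distance on $H/H_1$. Integrating it gives a distance $\delta$ on $L^0(\Omega,H/H_1)$ for which $\cG_H$ acts continuously by isometries. Hence $\delta(uy,y)=\delta(b^nub^{-n}y,y)\to0$.
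\end{proof}

\section{Gluing two opposite parabolic subgroups}

In this section $\theta_+\colon P\to\cG(W_+)$ and $\theta_-\colon P^-\to\cG(W_-)$ are irreducible lifts. We assume given a non-zero $j\in L^0(\Omega,\mathrm{Hom}(W_+,W_-))$ that intertwines their restrictions to $L$.

\begin{theo}\label{glue}
The map $j$ is invertible almost everywhere. Identify the two bundles by $j$. There are a central extension $\hG$ of $G$ by $\C^\times$, with lifts of $N$ and $N^-$ normalized by $\hL$, a continuous irreducible representation $(\sigma,V_\sigma)$ of $\hL$, a cocycle $\tau$ of $\hG$ in a tame subgroup of some $\GL(V_\tau)$, and a measurable identification of the fibers with $V_\tau\otimes V_\sigma$, such that
\[\theta_+(n,\omega)=\tau(n,\omega)\otimes1,\quad\theta_-(n^-,\omega)=\tau(n^-,\omega)\otimes1,\quad\theta_\pm(l,\omega)=\tau(l,\omega)\otimes\sigma(l)\]
for $n\in N$, $n^-\in N^-$ and $l\in\hL$. Moreover $\tau(z,\omega)=z$ and $\sigma(z)=z^{-1}$ for $z\in\C^\times$.
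\end{theo}

\subsection{A common structure group}
Some $a\in A$ contracts $N$, and then $\theta_+(a)$ contracts $\theta_+(N)$. By Lemmas \ref{tame} and \ref{mautner}, a $\theta_+(A)$-invariant section of an associated bundle with real algebraic fiber is $\theta_+(N)$-invariant. The same holds for $\theta_-$ and $N^-$. So $\ker j$ is $P$-invariant and $\im j$ is $P^-$-invariant, and $j$ is invertible by irreducibility. From now on $W_+=W_-=W$, the two lifts agree on $L$, and we denote both by $\theta$.

Let $H$ be a tame group given by Lemma \ref{tame} for $P^-$. The change of frame defines a $\theta(P^-)$-invariant element of $L^0(\Omega,\GL(W)/H)$. This element is $\theta(L)$-invariant, hence also $\theta(N)$-invariant by the previous paragraph. We may therefore assume that
\[\theta(P)\cup\theta(P^-)\subset\cG_H.\]

Each group $LU_\beta$ lies in $P$ or in $P^-$, so $\theta$ is a continuous homomorphism on it. Let $\cS$ be the group generated by all the $\theta(U_\beta)$. It projects onto $G$ and is normalized by $\theta(L)$. Let $\cA\subset L^0(\Omega,\End W)$ be the commutant of $\cS$, which is a finite dimensional algebra, and let $Z$ be its group of units. Both are normalized by $\theta(L)$.

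\subsection{Relations}
The next lemma is the place where higher rank is used.

\begin{lem}\label{centralizer}
Let $\alpha$ be a simple root. The commutant $\cA_\alpha$ of $\theta(A_\alpha)$ in $L^0(\Omega,\End W)$ is contained in $\cA$.
\end{lem}
\begin{proof}
If $\beta\neq\pm\alpha$, some element of $A_\alpha$ contracts $U_\beta$. So $\cA_\alpha$ commutes with $\theta(U_\beta)$ by Lemma \ref{mautner}(ii).

Let $\beta=\pm\alpha$. As $A_\alpha$ is ergodic, $\cA_\alpha$ is finite dimensional. The group $AU_\beta$ centralizes $A_\alpha$, so conjugation by $\theta$ gives a continuous representation $\eta$ of $AU_\beta$ on $\cA_\alpha$. Let $a\in A$ contract $U_\beta$, and let $\cA'$ be a generalized eigenspace of $\eta(a)$. The subbundle of $\Omega\times\End W$ spanned by $\cA'$ is $\theta(a)$-invariant. It is therefore $\theta(U_\beta)$-invariant, by Lemma \ref{mautner}(ii). By Lemma \ref{indep}, an element of $\cA_\alpha$ with values in this subbundle belongs to $\cA'$. So $\eta(U_\beta)$ preserves $\cA'$.

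Conjugation by $\eta(a)$ is a unipotent operator on $\End(\cA')$, because $\eta(a)$ has a single eigenvalue on $\cA'$. For $u\in U_\beta$, the iterates of $\eta(u)|_{\cA'}-1$ under this operator tend to $0$. Hence $\eta(u)|_{\cA'}=1$.
\end{proof}

\begin{prop}\label{kernel}
The kernel of the projection $\cS\theta(L)\to G$ is contained in $Z$.
\end{prop}
\begin{proof}
Write $x\mapsto\bar x$ for the projection to $G$.

\emph{Step 1: positive systems.} Let $\Sigma'\subset\Sigma$ be any system of positive roots. Some $\theta(a)$, with $a\in A$, contracts $\theta(U_\beta)$ for all $\beta\in\Sigma'$. It then contracts the group that they generate. By Lemma \ref{mautner}(i), this group projects injectively to $G$.

\emph{Step 2: reflections.} For a simple root $\alpha$ let $\cL_\alpha=\langle\theta(L),\theta(U_\alpha),\theta(U_{-\alpha})\rangle$. This group centralizes $\theta(A_\alpha)$. By Lemma \ref{centralizer}, the kernel of $\cL_\alpha\to L_\alpha$ is contained in $Z$.

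Apply Step 1 to the positive roots, to their image under $w_\alpha$, and to the opposites of these two systems. It shows that the relation
\begin{equation}\label{conj}
x\,\theta(u)\,x^{-1}=\theta(\bar xu\bar x^{-1})
\end{equation}
holds for $x\in\theta(U_{\pm\alpha})$ and $u\in N_\alpha\cup N_\alpha^-$. It also holds for $x\in\theta(L)$. Hence it holds for all $x\in\cL_\alpha$ and $u\in N_\alpha\cup N_\alpha^-$.

Choose $x_\alpha\in\cL_\alpha$ above $w_\alpha$. We claim that (\ref{conj}) also holds for $x=x_\alpha$ and $u\in U_\beta$ with $\beta=\pm\alpha$. Let $a\in A$ contract $U_\beta$, and write
\[x_\alpha\theta(u)x_\alpha^{-1}=\theta(w_\alpha uw_\alpha^{-1})z,\qquad b:=x_\alpha\theta(a)x_\alpha^{-1}=\theta(w_\alpha aw_\alpha^{-1})z',\]
with $z,z'\in Z\cap\cG_H$. The element $b$ contracts $x_\alpha\theta(u)x_\alpha^{-1}$. It also contracts $\theta(w_\alpha uw_\alpha^{-1})$, because $z'$ centralizes $\theta(U_{-\beta})$. So $b$ contracts $z$, and $z=1$ by Lemma \ref{mautner}(i).

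Let $\cN$ be generated by $\theta(L)$ and the $x_\alpha$. We have shown that (\ref{conj}) holds for all $x\in\cN$ and all $u$ in any root group. In particular, an element of $\cN$ above $1$ centralizes $\cS$ and so lies in $Z$.

\emph{Step 3: Bruhat decomposition.} Let $\cB=Z\theta(N)\cN\theta(N)$. The group $\cP_\alpha=Z\theta(N_\alpha)\cL_\alpha$ contains $\theta(P)$ and projects onto $N_\alpha\rtimes L_\alpha$ with kernel $Z$. By (\ref{bruhat}),
\[\cP_\alpha=Z\theta(P)\ \cup\ Z\theta(P)x_\alpha\theta(U_\alpha).\]
We claim that $\cP_\alpha x\theta(N)\subset\cB$ for every $x\in\cN$. Replacing $x$ by $x_\alpha x$ if necessary, we may assume $\bar x^{-1}U_\alpha\bar x\subset N$. Then $\theta(U_\alpha)x\subset x\theta(N)$ by (\ref{conj}), and the claim follows. Thus $\cP_\alpha\cB\subset\cB$ for each $\alpha$.

So $\cB$ contains the group generated by the $\cP_\alpha$. This group contains $\cN$ and $\theta(N)$, hence every $\theta(U_\beta)$, hence $\cS\theta(L)$. Finally, suppose that $z\theta(n)x\theta(n')\in\cB$ lies above $1$. Then $\bar x$ belongs to $N$ and normalizes $A$, so $\bar x=1$ and $nn'=1$. Therefore $x\in Z$, and the element equals $zx\in Z$.
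\end{proof}

\subsection{The central extension}
\begin{proof}[Proof of Theorem \ref{glue}]
Since $\cS$ projects onto $G$, Proposition \ref{kernel} gives $\theta(P)\subset\cS Z$. So $\theta(P)$ acts on $\cA$ by inner automorphisms and preserves every two-sided ideal $I$. If $I\neq0$, the subbundle $I\cdot W$ is non-zero and $P$-invariant, so it is the whole bundle. It follows that a product of non-zero ideals is non-zero. Hence $\cA$ is a full matrix algebra $\End(V_\sigma)$.

Choose matrix units in $\cA$ and a measurable basis of the image of the first diagonal unit. This identifies the fibers with $V_\tau\otimes V_\sigma$ in such a way that $\cA$ is the algebra of constants $1\otimes\End(V_\sigma)$. As $\cS$ commutes with $\cA$, it becomes a subgroup of $\cG(V_\tau)$. The kernel of $\cS\to G$ lies in the center of $Z$, which is $\C^\times$. Put $\hG=\C^\times\cS$.

We check that $\hG$ is a locally compact extension. The inverse of $\hG/\C^\times\to G$ is a homomorphism $h\colon G\to\cG(V_\tau)/\C^\times$. The multiplication map from the $\sigma$-compact space $\bigsqcup_m(N\times N^-)^m$ to $G$ is continuous and onto, and its composition with $h$ is continuous. So the preimage under $h$ of a closed set is $\sigma$-compact. Thus $h$ is Borel, hence continuous. Being a continuous section of the projection to $G$, it is a homeomorphism onto a closed subgroup. Therefore $\hG$ is closed and $\hG/\C^\times\simeq G$ topologically.

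Let $\tau$ be the cocycle given by the inclusion $\hG\subset\cG(V_\tau)$, and lift $N$ and $N^-$ by $\theta$. For $l\in\hL$ we have $l^{-1}\theta(\bar l)\in Z$, and we write this element as $1\otimes\sigma(l)$. Since $Z$ commutes with $\hG$, the continuous map $\sigma$ is a homomorphism, and $\hL$ normalizes the lifts of $N$ and $N^-$. The formulas of the theorem hold by construction. A $\sigma$-invariant subspace $V'$ gives a $P$-invariant subbundle $V_\tau\otimes V'$, so $\sigma$ is irreducible.

It remains to make $\tau$ tame. In the former frame $\hG$ was contained in $\cG_H$, so $\hG$ fixes an element of $L^0(\Omega,\GL(W)/H)$. By ergodicity this element takes values in one orbit of $\GL(V_\tau)\otimes1$. A change of frame in $V_\tau$ makes it constant. Then $\tau\otimes1$ takes values in the intersection of $\GL(V_\tau)\otimes1$ with a conjugate of $H$, and this intersection is tame.
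\end{proof}

\section{Superrigidity from Furstenberg pairs}

\begin{proof}[Proof of Theorem \ref{cocycle}]
Invariant fields have constant dimension by ergodicity. Passing to subfields, we may assume that $(E,F)$ contains no smaller Furstenberg pair. Let $E^0\subset E$ be the largest $P$-invariant subfield annihilated by $F$. Let $F^0\subset F$ be the largest $P^-$-invariant subfield that annihilates $E$. By minimality, $E^0$ and $F^0$ contain all proper invariant subfields of $E$ and $F$.

Thus, in measurable frames, $E/E^0$ and $(F/F^0)^*$ carry irreducible lifts $\theta_+$ of $P$ and $\theta_-$ of $P^-$. The duality between $V$ and $V^*$ induces a non-zero $L$-equivariant map $j\colon E/E^0\to(F/F^0)^*$. Apply Theorem \ref{glue}, and identify both bundles with $\Omega\times(V_\tau\otimes V_\sigma)$.

Let $e(\omega)$ be a measurable linear section of $E_\omega\to E_\omega/E_\omega^0$. Let $f(\omega)\colon V\to(F_\omega/F^0_\omega)^*$ be given by evaluation on a measurable linear section of $F_\omega\to F_\omega/F_\omega^0$. Then $f(\omega)e(\omega)=1$. For $p\in P$ and $q\in P^-$:
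\begin{itemize}
\item the operator $c(p,\omega)e(\omega)-e(p\omega)\theta_+(p,\omega)$ has image in $E^0_{p\omega}$;
\item the coordinates of $f(q\omega)c(q,\omega)-\theta_-(q,\omega)f(\omega)$ belong to $F^0_\omega$.
\end{itemize}
As $F$ annihilates $E^0$ and $F^0$ annihilates $E$, we obtain
\[f(qp\omega)\,c(qp,\omega)\,e(\omega)=\theta_-(q,p\omega)\,\theta_+(p,\omega).\]
By Theorem \ref{glue}, this is (\ref{formula}) for $g$ in the dense open set $N^-\hL N$.

The group $G$ acts on $L^0(\Omega,V)$ by $(gv)(g\omega)=c(g,\omega)v(\omega)$. Each $g$ acts by a homeomorphism and the orbit maps are measurable. They are in fact continuous. Indeed, by Lusin's theorem $g\mapsto gv$ is continuous on a compact set $C$ of positive measure. If $g_n\to1$, there is $h\in C$ such that $hg_n\in C$ along a subsequence. Along it $hg_nv\to hv$, so $g_nv\to v$. This applies to every subsequence of $(g_n)$, which proves continuity.

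Consequently
\[g\longmapsto\Big(\omega\mapsto(\tau(g,\omega)^{-1}\otimes1)\,f(g\omega)\,c(g,\omega)\,e(\omega)\Big)\]
is continuous from $\hG$ to $L^0(\Omega,\End(V_\tau\otimes V_\sigma))$. On $N^-\hL N$ its value is the constant $1\otimes K(g)$. The constants $1\otimes\End(V_\sigma)$ form a closed subspace. So $K$ extends continuously to $\hG$, and (\ref{formula}) holds for every $g$.
\end{proof}

\part{Representations of lattices}

\section{Principal series}\label{series}

Let $(\hG,\sigma)$ be a model. Let $I^0(\sigma)$ be the space of classes of measurable maps $\phi\colon\hG\to V_\sigma$ such that
\[\phi(n^-ly)=\sigma(l)\phi(y)\qquad(n^-\in N^-,\ l\in\hL),\]
with the topology of local convergence in measure. These are the sections of a vector bundle over the compact space $P^-\backslash G$. The group $\hG$ acts by $R(g)\phi(y)=\phi(yg)$. The square integrable sections form a Hilbert space $I(\sigma)$. This is a principal series representation, so it is continuous and admissible. The continuous sections form a Banach space $C(\sigma)$.

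For $l\in\hL$, $n\in N$ and $n^-\in N^-$ we have
\[K(n^-ly)=\sigma(l)K(y),\qquad K(yln)=K(y)\sigma(l).\]
So the functions $K_s=K(\cdot)s$, for $s\in V_\sigma$, form a finite dimensional subspace $M\subset C(\sigma)$. It is stable under $\hL$ and fixed pointwise by $N$. Let $J(\sigma)$ be the closed span of $R(\hG)M$ in $I(\sigma)$.

Put $D=\dim V_\sigma$. The commutator of a lift of $a\in A$ with an element of $\hL$ is a scalar. Applying $\det\circ\,\sigma$ shows that it is a $D$-th root of unity. Hence, if $a$ is a $D$-th power in $A$, its lifts $\hat a$ are central in $\hL$ and $\sigma(\hat a)$ is a scalar $\chi(\hat a)$.

\begin{lem}\label{langlands}
\begin{enumerate}[(i)]
\item If $a\in A^+$ is a $D$-th power, the operators $\chi(\hat a)^{-m}R(\hat a^m)$, $m\geq0$, are uniformly bounded on $C(\sigma)$.
\item Every non-zero closed invariant subspace of $I(\sigma)$ contains $J(\sigma)$. In particular $J(\sigma)$ is irreducible and admissible.
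\end{enumerate}
\end{lem}
\begin{proof}
(i) For $y\in G$, the open set $y^{-1}P^-P$ meets the dense set $N^-P$, hence meets $N^-$. So the open sets $\{y\mid yu\in P^-P\}$, for $u\in N^-$, cover $P^-\backslash G$. Take a finite subcover, given by $u_1,\dots,u_k$, and a subordinate partition of unity $(h_i)$. Any $\phi\in C(\sigma)$ can be written as
\[\phi(y)=\sum_iK(yu_i)\psi_i(y),\qquad\psi_i(y)=h_i(y)K(yu_i)^{-1}\phi(y).\]
The $\psi_i$ are continuous functions on $P^-\backslash G$, bounded by a constant times $\|\phi\|$. Now
\[\chi(\hat a)^{-m}\phi(y\hat a^m)=\sum_iK(y\,a^mu_ia^{-m})\,\psi_i(y\hat a^m),\]
and the sequences $a^mu_ia^{-m}$ are bounded. Since $K$ is continuous, (i) follows.

(ii) By convolution and translation, such a subspace contains a continuous $\phi$ with $s=\phi(1)\neq0$. Take $a$ as in (i) such that $a^{-1}$ contracts $N$. Then
\[\chi(\hat a)^{-m}\phi(n^-ln\,\hat a^m)=\sigma(l)\,\phi(a^{-m}na^m)\longrightarrow K_s(n^-ln).\]
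By (i) and dominated convergence, the subspace contains $K_s$. It contains $M$ because $\sigma$ is irreducible.
\end{proof}

\section{Standard subquotients}

From now on $\Omega=G/\Gamma$ and $c=\rho\circ r$, unless stated otherwise.

\begin{prop}\label{subq}
Suppose that $\rho\colon\Gamma\to\GL(V)$ has a Furstenberg pair $(E,F)$. Then there are closed invariant subspaces $V'\subsetneq V''$, a model $(\hG,\sigma)$ with $\hG$ an extension by $\T$, a finite dimensional unitary representation $\tau$ of $\hGa$, and a continuous injective linear map
\[\Phi\colon V''/V'\to V_\tau\otimes I^0(\sigma)\]
that intertwines $\rho$ with $\tau\otimes R$ and restricts to a Naimark equivalence with $V_\tau\otimes J(\sigma)$. In particular $V''/V'$ is standard. For almost every $\omega$, the space $E_\omega$ contains a vector of $V''\setminus V'$.
\end{prop}
\begin{proof}
Apply Theorem \ref{cocycle}. For a Borel lift $\hs\colon\Omega\to\hG$ of $\varsigma$, put $\hat r(g,\omega)=\hs(g\omega)^{-1}g\hs(\omega)\in\hGa$. Cocycles over a homogeneous space come from the stabilizer \cite[\S4.2]{Zi}. So after a change of frame $\tau(g,\omega)=\tau(\hat r(g,\omega))$, where $\tau$ is now a continuous homomorphism from $\hGa$ to a tame group, with $\tau(z)=z$ on $\C^\times$.

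\emph{Step 1: $\tau$ can be made unitary.} We use two known facts. Finite index subgroups of $\Gamma$ have finite abelianization \cite[Chapters IV and IX]{Ma}. The restriction map $H^2_c(G,\R)\to H^2(\Gamma,\R)$ is injective \cite[Theorem 21]{BM}.

The identity component of a tame group modulo scalars is the product of a compact group and a vector group. By the first fact, $\tau(\hGa)$ is relatively compact modulo scalars. The group $\hG/\T$ is a central extension of $G$ by $\R_{>0}$, and $|\det\tau|$ shows that it splits over $\Gamma$. By the second fact it splits over $G$. So $z\mapsto|z|$ extends to a continuous homomorphism $\hG\to\R_{>0}$. Its kernel contains $N$ and $N^-$, because these groups are contracted.

Replace $\hG$ by this kernel and take $\hs$ with values in it. This changes the frame by a scalar function. Now $|\det\tau|$ factors through $\Gamma$, so it is trivial. Thus $\tau(\hGa)$ is relatively compact, and $\tau$ is unitary for a suitable inner product.

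\emph{Step 2: the intertwiner.} For $x=\hs(\omega)\gamma$ with $\gamma\in\hGa$, set
\[e(x)=\rho(\gamma)^{-1}e(\omega)(\tau(\gamma)\otimes1),\qquad f(x)=(\tau(\gamma)^{-1}\otimes1)f(\omega)\rho(\gamma).\]
These maps on $\hG$ satisfy
\begin{equation}\label{equiv}
e(x\gamma)=\rho(\gamma)^{-1}e(x)(\tau(\gamma)\otimes1),\qquad f(x\gamma)=(\tau(\gamma)^{-1}\otimes1)f(x)\rho(\gamma).
\end{equation}
Since $g\hs(\omega)=\hs(g\omega)\hat r(g,\omega)$, formula (\ref{formula}) becomes $f(gx)e(x)=1\otimes K(g)$, for every $g$ and almost every $x$.

Define $\Phi\colon V\to L^0(\hG,V_\tau\otimes V_\sigma)$ by $\Phi(v)(y)=f(y)v$. This map is continuous. By (\ref{equiv}) we have $\Phi\circ\rho(\gamma)=(\tau(\gamma)\otimes R(\gamma))\circ\Phi$. By Fubini's theorem, for almost every $x$,
\begin{equation}\label{Phie}
\Phi\big(e(x)(w\otimes s)\big)=w\otimes R(x^{-1})K_s\qquad(w\in V_\tau,\ s\in V_\sigma).
\end{equation}
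Let $V''$ be the smallest closed subspace that contains $\im e(x)$ for almost every $x$. It exists by separability and is invariant by (\ref{equiv}). Put $V'=V''\cap\ker\Phi$. By (\ref{Phie}), $\Phi$ maps $V''$ into the closed subspace $V_\tau\otimes I^0(\sigma)$.

Consider the restriction of $\Phi$ to the preimage of $V_\tau\otimes J(\sigma)$ in $V''/V'$. By (\ref{Phie}), its domain and its range are dense. Its graph is closed, because $\Phi$ and the inclusion $J(\sigma)\to I^0(\sigma)$ are continuous. So it is a Naimark equivalence.

Finally, the set of $x$ such that $\im e(x)$ lies in $V''$ and not in $V'$ is conull and right $\hGa$-invariant. It therefore contains $\hs(\omega)$ for almost every $\omega$, and $\im e(\omega)\subset E_\omega$.
\end{proof}

\section{Lyapunov exponents}

The first two statements below hold over any $\Omega$ as in the introduction, for a cocycle $c$ such that $\log^+\|c(g,\cdot)\|$ is integrable for each $g$. The exponents $\lambda(a)$ and $\kappa(a)$ are defined as for $\rho\circ r$. We use the multiplicative ergodic theorem in the following form; see also \cite{GQ}.

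\begin{theo}[Lian--Lu \cite{LL}]\label{met}
Let $a\in A^+$ and $t>\kappa(a)$. There are $t'>t$ and a strongly measurable family of bounded projections $\Pi_\omega$ of constant finite rank such that, almost everywhere, $\Pi_{a\omega}c(a,\omega)=c(a,\omega)\Pi_\omega$ and
\[\limsup_{n\to\infty}\frac1n\log\|c(a^{-n},\omega)\Pi_\omega\|\leq-t',\qquad\limsup_{n\to\infty}\frac1n\log\|c(a^n,\omega)(1-\Pi_\omega)\|\leq t.\]
\end{theo}

Here $\Pi_\omega$ projects onto the sum of the Oseledets spaces with exponent larger than $t$. If $\Pi=0$, then $\lambda(a)\leq t$.

\begin{lem}\label{natural}
\begin{enumerate}[(i)]
\item If $\Pi\neq0$, then $E_\omega=\im\Pi_\omega$ and $F_\omega=\im\Pi_\omega^*$ form a Furstenberg pair.
\item Let $c'$ be a second cocycle with $\kappa'(a)<t$, and let $\Pi'$ be its projections for the same $t$. If a bounded operator $T$ satisfies $Tc=c'T$, then $T\Pi_\omega=\Pi'_\omega T$ almost everywhere.
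\end{enumerate}
\end{lem}
\begin{proof}
Say that a sequence of random operators $X_n(\omega)$ has \emph{rate at most $s$} if $\mu\{\|X_n\|>e^{n(s+\varepsilon)}\}\to0$ for every $\varepsilon>0$. Rates add under products. They are unchanged when $\omega$ is replaced by $g_n\omega$ with $g_n\in G$. A sequence that does not depend on $n$ and has negative rate is zero.

The function $g\mapsto\int\log^+\|c(g,\cdot)\|\,d\mu$ is finite, measurable and subadditive, hence bounded on compact sets. So $c(g_n,\omega)$ has rate at most $0$ whenever $(g_n)$ is bounded.

For $p\in P$ the sequence $a^{-n}pa^n$ is bounded. For every $n$, the operator $(1-\Pi_{p\omega})c(p,\omega)\Pi_\omega$ equals
\[\big[c(a^n,a^{-n}p\omega)(1-\Pi_{a^{-n}p\omega})\big]\ c(a^{-n}pa^n,a^{-n}\omega)\ \big[c(a^{-n},\omega)\Pi_\omega\big].\]
This has rate at most $t-t'<0$, so it vanishes and $E$ is $P$-invariant. For $q\in P^-$, the operator $\Pi_{q\omega}c(q,\omega)(1-\Pi_\omega)$ equals
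\[\big[c(a^{-n},a^nq\omega)\Pi_{a^nq\omega}\big]\ c(a^nqa^{-n},a^n\omega)\ \big[c(a^n,\omega)(1-\Pi_\omega)\big],\]
and it vanishes for the same reason. So $\ker\Pi$ and its annihilator $F$ are $P^-$-invariant. This proves (i).

For (ii), the same two products, with $T$ as middle factor, show that $(1-\Pi')T\Pi=0$ and $\Pi'T(1-\Pi)=0$.
\end{proof}

If Theorem \ref{met} is applied to the underlying real space, the argument for (ii) with $T=i$ shows that $\Pi_\omega$ is complex linear.

\begin{proof}[Proof of Theorem \ref{filtration}]
Passing to an invariant subspace multiplies the essential norm by at most $2$, and passing to a quotient does not increase it. So every closed subquotient $Y$ of $V$ satisfies $\kappa(a)<t$. Let $m(Y)$ be the rank of its projections. By Lemma \ref{natural}(ii), $m$ is additive in short exact sequences.

We argue by induction on $m(V)$. If $m(V)=0$, then $\lambda_\rho(a)\leq t$ and we are done. Otherwise Lemma \ref{natural}(i) and Proposition \ref{subq} give a standard subquotient $V''/V'$. Some vector of $V''\setminus V'$ is fixed by $\Pi_\omega$, so $m(V''/V')>0$. Hence $m(V')$ and $m(V/V'')$ are smaller than $m(V)$. Apply the induction hypothesis to $V'$ and to $V/V''$, and join the chains.
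\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{filtration} with $\kappa_\rho(a)<t<\lambda_\rho(a)$. By irreducibility the only non-zero quotient of the chain is $V$, so $V$ is standard.
\end{proof}

\section{Finite and infinite dimension}

\subsection{Representations without essential growth}
Theorem \ref{finite} follows from the proof of Theorem \ref{filtration} and the next proposition.

\begin{prop}\label{fd}
Suppose that every $G_i$ has rank at least $2$ and that $\kappa_\rho\leq0$ on $A^+$. Then the subquotient $V''/V'$ of Proposition \ref{subq} is finite dimensional.
\end{prop}
\begin{proof}
Replace $V$ by $V''/V'$. Then $\Phi$ is injective, the map $e$ still satisfies (\ref{equiv}) and (\ref{Phie}), and $\kappa_\rho\leq0$ still holds. It suffices to show that $J(\sigma)$ is finite dimensional.

The homomorphism $\ell(a)=\frac1D\log|\det\sigma(\hat a)|$ from $A$ to $\R$ is given by a linear form on the real span of the cocharacters. Let $a\in A^+$ be a $D$-th power and let $w\in\hG$ lie above the normalizer of $A$. By Lemma \ref{langlands}(i), the norm of $K(w\hat a^mw^{-1})=\sigma(w\hat aw^{-1})^m$ is $O(e^{m\ell(a)})$. Taking determinants gives $\ell(waw^{-1})\leq\ell(a)$. So $\ell$ is dominant.

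Let $\alpha$ be a simple root, belonging to the factor $G_i$. We claim that the span $M_\alpha$ of $R(U_{-\alpha})M$ is finite dimensional.

\emph{Case 1: $\ell$ vanishes on $A\cap G_i$.} Let $a\in A^+\cap G_i$ be a $D$-th power that contracts $U_{-\alpha}$. Its inverse is conjugate under the Weyl group to an element of $A^+\cap G_i$. By Lemma \ref{langlands}(i), the operators $R(\hat a^{-m})$, $m\geq0$, are uniformly bounded on $C(\sigma)$. For $\phi\in M$ and $u\in U_{-\alpha}$,
\[R(u)\phi-\phi=\chi(\hat a)^m\,R(\hat a^{-m})\big(R(a^mua^{-m})\phi-\phi\big)\longrightarrow0.\]
So $M_\alpha=M$.

\emph{Case 2: $\ell$ does not vanish on $A\cap G_i$.} As $G_i$ has rank at least $2$, there is a $D$-th power $a\in A^+\cap A_\alpha\cap G_i$. In an irreducible root system, a non-zero dominant form is positive on non-zero dominant vectors. So $\ell(a)>0$. Apply Theorem \ref{met} to $a$, with $0<t<\ell(a)$.

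By (\ref{Phie}) and the injectivity of $\Phi$, we have $e(\hat ax)=\chi(\hat a)^{-1}e(x)$ almost everywhere. For $u\in U_{-\alpha}$ put $e_u(\omega)=e(u\hs(\omega))$. Since $\hat a$ commutes with $u$, relation (\ref{equiv}) gives
\[e_u(\omega)=\chi(\hat a)^{-n}\,c(a^n,a^{-n}\omega)\,e_u(a^{-n}\omega)\,\big(\tau(\hat r(\hat a^n,a^{-n}\omega))^{-1}\otimes1\big).\]
As $\tau$ is unitary, $(1-\Pi_\omega)e_u(\omega)$ has rate at most $t-\ell(a)<0$, so it vanishes. Now fix a typical $\omega$. For all $u$ in a countable dense subset of $U_{-\alpha}$, formula (\ref{Phie}) gives
\[V_\tau\otimes R(\hs(\omega)^{-1})R(u^{-1})M\subset\Phi(\im\Pi_\omega).\]
The right side is finite dimensional. The claim follows by continuity in $u$.

Suppose that $G_i$ is non-archimedean. The kernel of the action of $U_{-\alpha}$ on $M_\alpha$ is open and normalized by $A$, so it is all of $U_{-\alpha}$. The groups $U_{\pm\alpha}$, for $\alpha$ simple in $G_i$, generate $G_i$. So the preimage of $G_i$ in $\hG$ preserves $M$.

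It remains to treat the preimage $\hG_\infty$ of the product of the archimedean factors, which is a connected Lie group. Let $\mathfrak g$ be its complexified Lie algebra. Let $M'$ be the $\mathfrak g$-module generated by $M$ in the distribution vectors of $I(\sigma)$. An element of the Lie algebra of $U_{\pm\alpha}$, for $\alpha$ simple, is ad-nilpotent and acts finitely on each vector of $M$. Hence it acts locally finitely on $M'$.

By a theorem of Fernando and Kac \cite[\S2]{Fe}, the elements of $\mathfrak g$ that act locally finitely on a finitely generated module form a subalgebra. Here this subalgebra contains the center and the Lie algebras of the $U_{\pm\alpha}$, so it is $\mathfrak g$. By the Poincar\'e--Birkhoff--Witt theorem, $M'$ is finite dimensional. It is then stable under the connected group $\hG_\infty$, so it contains $R(\hG)M$.
\end{proof}

\subsection{\texorpdfstring{The spaces $X_p(\K)$}{The spaces Xp(K)}}\label{pontryagin}
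Let $\K$ be the real, complex or quaternionic numbers. Let $\mathrm{O}_{p,\infty}(\K)$ be the group of the standard form of positive index $p$ on a separable $\K$-Hilbert space $\cH$, as in \cite{D1}. For uniform lattices in Lie groups, the geometric counterpart of the next statement is in \cite{D2}. Rank one factors have to be excluded because of the representations studied in \cite{MP}.

\begin{cor}
Suppose that every $G_i$ has rank at least $2$. Let $\Gamma\to\mathrm{O}_{p,\infty}(\K)$ be a homomorphism that preserves no non-zero totally isotropic subspace. Then $\cH$ is the orthogonal sum of a finite dimensional invariant subspace and a negative definite one. In particular $\Gamma$ preserves a finite dimensional totally geodesic subspace of $X_p(\K)$.
\end{cor}
\begin{proof}
For a form of finite index, isotropic subspaces are finite dimensional and closed non-degenerate subspaces are orthogonal summands \cite[Chapter IX]{Bo}. By hypothesis, every invariant subspace is non-degenerate. Let $\cH'$ be the orthogonal of the sum of all finite dimensional invariant subspaces. If $\cH'$ has index $0$, some finite dimensional invariant subspace has index $p$, and we are done.

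Otherwise regard $\cH'$ as a real space. It has index $q>0$ and no non-zero finite dimensional invariant subspace. A fixed point at infinity or an invariant flat in $X_q(\R)$ would give such a subspace \cite[Propositions 6.1 and 2.6]{D1}. So the action on $X_q(\R)$ is non-elementary. The action of $\Gamma$ on $G/P$ is amenable and doubly ergodic. Hence \cite[Theorem 1.7]{D1} gives a measurable $\Gamma$-map $G/P\to\partial X_q(\R)$. Taking the largest member of the associated flag, we obtain a $\Gamma$-map $\varphi$ to the non-zero totally isotropic subspaces of $\cH'$.

If $\varphi(\xi)$ and $\varphi(\xi')$ were orthogonal for almost all $(\xi,\xi')$, the essential span of $\varphi$ would be invariant and isotropic, which is impossible. Identify $V=\cH'\otimes_\R\C$ with its dual by the form, and $G/P^-$ with $G/P$. Then $\varphi$ gives a Furstenberg pair. Elements of $\mathrm{O}_{q,\infty}(\R)$ are finite rank perturbations of orthogonal operators, so $\kappa\leq0$.

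By Propositions \ref{subq} and \ref{fd}, $V$ has a non-zero finite dimensional subquotient $V''/V'$. Since $V$ has no non-zero finite dimensional invariant subspace, $V'$ is non-degenerate for the Hermitian form. But then $V''\cap V'^\perp$ is such a subspace, a contradiction.
\end{proof}

\subsection{Infinite dimensional examples}\label{example}
Let $G=\SL_n(\R)$ with $n\geq3$, and let $s>2$ be a real number that is not an even integer. Consider the even $C^1$ functions on $\R^n$ that are homogeneous of degree $s$, with the $C^1$ norm on the unit sphere. The group $G$ acts by $\pi(g)\phi(x)=\phi({}^tgx)$. Let $V_s$ be the closed span of the functions $\phi_y=|\langle y,\cdot\rangle|^s$. Note that $\pi(g)\phi_y=\phi_{gy}$.

\begin{prop}
For every lattice $\Gamma<\SL_n(\R)$, the representation of $\Gamma$ on $V_s$ is infinite dimensional, irreducible and quasi-compact.
\end{prop}
\begin{proof}
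The function $\phi_y$ fails to be smooth exactly on $y^\perp$. So the $\phi_y$ for distinct lines $\R y$ are linearly independent.

Let $\phi\neq0$ lie in a closed $\Gamma$-invariant subspace. The lattice $\Gamma$ contains proximal elements, and it acts minimally on the projective space and on its dual. So there is a proximal $\gamma\in\Gamma$, with top eigenvalue $\nu>0$, such that $\phi$ does not vanish on the attracting line of ${}^t\gamma$. The matrices $\nu^{-m}\,{}^t\gamma^m$ converge to a projection onto this line. Hence $\nu^{-ms}\pi(\gamma^m)\phi$ converges in $V_s$ to a non-zero multiple of some $\phi_y$. By minimality the subspace contains every $\phi_y$.

Let $d_1\geq d_2$ be the two largest singular values of $g$. At a unit vector $x$, the derivative of the action of ${}^tg$ on the sphere has norm at most $d_1d_2/\|{}^tgx\|^2$. Therefore
\[\|\pi(g)\phi\|_{C^1}\leq d_1^{s-1}d_2\,\|\phi\|_{C^1}+C_g\|\phi\|_\infty.\]
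Ascoli's theorem gives $\|\pi(g)\|_e\leq2d_1^{s-1}d_2$, whereas $\|\pi(g)\|\geq d_1^s$. The operator $\pi(r(a^m,\omega))$ differs from $\pi(a^m)$ by two factors whose distributions do not depend on $m$. So, for $a=\mathrm{diag}(a_1,\dots,a_n)$ with $a_1>\dots>a_n>0$,
\[\kappa(a)\leq(s-1)\log a_1+\log a_2<s\log a_1\leq\lambda(a).\qedhere\]
\end{proof}

\end{document}
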